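# The classification of δ-homogeneous Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all $G$-δ-homogeneous (generalized normal homogeneous) metrics on all homogeneous spaces $G/H$ of compact connected Lie groups. There is no assumption on $G$, on $H$ or on the Euler characteristic. New non-normal examples occur on the Berger space $B^{13}$, on circle bundles over Hermitian symmetric spaces of non-tube type, and on complex Stiefel manifolds. The last of these answer a question of Berestovskiĭ, Nikitenko and Nikonorov in the negative. We also extend the recent classification of geodesic orbit metrics from simple groups to all compact groups.

## 1. Introduction

A Riemannian manifold is *δ-homogeneous* if any point $x$ can be moved to any other point by an isometry whose displacement is maximal at $x$ [BP]. It is *$G$-δ-homogeneous* if these isometries can be chosen in $G$. Normal homogeneous manifolds are δ-homogeneous, and δ-homogeneous manifolds are geodesic orbit (g.o.).

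Every δ-homogeneous manifold is the product of a Euclidean space and a compact δ-homogeneous manifold. A compact one is $G$-δ-homogeneous for the identity component $G$ of its isometry group [BN1]. So it suffices to treat compact connected $G$.

### Previous results

- Berestovskiĭ, Nikitenko and Nikonorov [BNN] treated positive Euler characteristic. The simply connected indecomposable examples that are not normal homogeneous form, up to scale, one interval of metrics on each $\mathbb CP^{2n-1}$, $n\ge2$. Their Question 2 asks whether every compact simply connected indecomposable δ-homogeneous manifold is normal homogeneous or weakly symmetric.
- Berestovskiĭ and Nikonorov [BN2] classified the δ-homogeneous metrics on spheres and projective spaces. Their Theorem 1 lists the known indecomposable non-normal examples. All are weakly symmetric metrics on spheres or on $\mathbb CP^{2n-1}$. I know of no later examples.
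- The larger class of $G$-g.o. metrics was classified for simple $H$ by Chen, Nikolayevsky and Nikonorov [CNN], and for simple $G$ by Chen, Chen, Yan and Zhu [CCYZ]. Those classifications do not decide δ-homogeneity.

### Notation

Let $G$ be compact and connected, acting almost effectively on $G/H$. Fix an invariant inner product on $\mathfrak g$, and identify $\mathfrak m=\mathfrak h^\perp$ with the **cotangent** space at the origin. An invariant metric is given by its *cometric*, a positive definite quadratic form $q$ on $\mathfrak m$. We use the same letter for a quadratic form and its bilinear form, and write $t_+=\max(t,0)$.

Write $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1\oplus\dots\oplus\mathfrak g_r$, where $\mathfrak g_0$ is the centre and the other ideals are simple. Let $x^i$ be the components of $x$. For $i\ge1$ put $\mathfrak h_i=\mathfrak h\cap\mathfrak g_i$. The projection of $\mathfrak m$ to $\mathfrak g_i$ is $\mathfrak m_i=\mathfrak g_i\ominus\mathfrak h_i$.

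Fix a Cartan subalgebra $\mathfrak t$ and a closed Weyl chamber $\mathfrak t_+\supset\mathfrak g_0$. Let $\lambda(x)\in\mathfrak t_+$ be the point conjugate to $x$. On a simple factor we use Bourbaki's notation and normalization for $\varepsilon_j,\alpha_j,\omega_j$. For $\mathfrak{su}(N)$, vectors are projected to the trace-zero hyperplane.

The following table assigns to each pair $(\mathfrak g_i,\mathfrak h_i)$ a type and two vectors $e_i,f_i\in\mathfrak t\cap\mathfrak g_i$. A nonzero entry means the **unit** vector in that direction.

| Type | $(\mathfrak g_i,\mathfrak h_i)$ | $e_i$ | $f_i$ |
|---|---|---|---|
| 1 | $(\mathfrak{su}(k+p),\mathfrak{su}(k)\oplus\mathfrak{su}(p))$, $k>p\ge1$ | $\omega_p-\omega_k$ | $0$ |
| 1 | $(\mathfrak{so}(4n+2),\mathfrak{su}(2n+1))$, $n\ge2$ | $\omega_{2n+1}-\omega_{2n}$ | $0$ |
| 1 | $(\mathfrak e_6,\mathfrak{so}(10))$ | $\omega_1-\omega_6$ | $0$ |
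| 2 | $(\mathfrak{su}(k+p),\mathfrak{su}(k)\oplus\mathfrak r)$, $k>p\ge2$ | $\varepsilon_{p+1}+\dots+\varepsilon_k$ | $0$ |
| 3 | $(\mathfrak{su}(2n+1),\ \mathfrak{sp}(n)$ or $\mathfrak{sp}(n)\oplus\mathfrak u(1))$, $n\ge2$ | $\varepsilon_2+\varepsilon_4+\dots+\varepsilon_{2n}$ | $\varepsilon_2-\varepsilon_4$ if $n=2$, otherwise $0$ |
| 4 | $(\mathfrak{sp}(n),\ \mathfrak{sp}(n-1)$ or $\mathfrak{sp}(n-1)\oplus\mathfrak u(1))$, $n\ge2$ | $0$ | $\varepsilon_1-\varepsilon_2$ |
| 5 | $(\mathfrak{so}(9),\mathfrak{spin}(7))$ | $0$ | $\varepsilon_2+\varepsilon_3+\varepsilon_4$ |
| 0 | any pair not isomorphic to one above | $0$ | $0$ |

In type 2, $\mathfrak r$ is any subalgebra of the centralizer $\mathfrak u(p)$ of $\mathfrak{su}(k)$ that contains neither $\mathfrak{su}(p)$ nor the centre of $\mathfrak u(p)$.

For $x\in\mathfrak m$ put
$$s_i(x)=\langle\lambda(x),e_i\rangle,\qquad \rho_i(x)=\langle\lambda(x),f_i\rangle^2,\qquad \ell(x)=x^0+\sum_i s_i(x)e_i .$$
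In §4 we show that $s_i$ is a linear form and $\rho_i$ is a quadratic form on $\mathfrak m$, and we compute them. Define the vector spaces
$$S=\ell(\mathfrak m),\qquad S_0=S\cap\mathfrak g_0^\perp ,$$
and write $\sigma_i=\langle\sigma,e_i\rangle$ for $\sigma\in S$.

### New results

**Theorem A.** *A positive definite quadratic form $q$ on $\mathfrak m$ is the cometric of a $G$-δ-homogeneous metric if and only if it can be written as*
$$q(x)=\sum_{i=1}^r\big(a_i|x^i|^2-b_i\rho_i(x)\big)+Q(\ell(x)),\qquad 0\le b_i\le a_i, \tag{1}$$
*where $Q$ is a quadratic form on $S$ and the following hold.*

**(a)** *$Q(\sigma)+\sum_i a_i\sigma_i^2\ge0$ for all $\sigma\in S$.*

**(b)** *$Q(\sigma,\tau)+2\sum_{i\text{ of type }1}a_i(\sigma_i\tau_i)_+\ge0$ for all $\sigma\in S$ and $\tau\in S_0$.*

**(c)** *$b_i=0$ whenever $(\mathfrak g_i,\mathfrak h_i)=(\mathfrak{su}(5),\mathfrak{sp}(2))$ and $\tau_i\neq0$ for some $\tau\in S_0$.*

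Condition (b) is piecewise bilinear in $(\sigma,\tau)$, so it amounts to finitely many linear inequalities on $Q$ and the $a_i$. Theorem A describes all compact δ-homogeneous manifolds. A manifold may occur with several groups $G$.

**Corollary B.** *Let $\mathfrak g$ be simple. Up to scale and coverings, the $G$-δ-homogeneous metrics that are not $G$-normal are exactly the following. Multiply the normal metric by $t\in(1,T]$ along the fibres of one of these fibrations.*

| $G/H$ | base | $T$ |
|---|---|---|
| $SU(k+p)/SU(k)SU(p)$, $k>p\ge1$ | $\mathrm{Gr}_p(\mathbb C^{k+p})$ | $2k/(k+p)$ |
| $SO(4n+2)/SU(2n+1)$, $n\ge2$ | $SO(4n+2)/U(2n+1)$ | $(2n+1)/(2n)$ |
| $E_6/Spin(10)$ | $E_6/Spin(10)U(1)$ | $4/3$ |
| $B^{13}=SU(5)/Sp(2)U(1)$ | $\mathbb CP^4$ | $2$ |
| $Sp(n)/Sp(n-1)$ and $Sp(n)/Sp(n-1)U(1)$, $n\ge2$ | $\mathbb HP^{n-1}$ | $2$ |
| $Spin(9)/Spin(7)$ | $S^8$ | $4$ |

The only entry with positive Euler characteristic is $Sp(n)/Sp(n-1)U(1)$, which gives the family of [BNN]. The spheres are in [BN2]. The first row with $p\ge2$ and the next three rows are new.

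**Theorem C.**

1. *The metrics in the first four rows of Corollary B (with $p\ge2$ in the first row) are not normal homogeneous with respect to any group.*
2. *For $k>p\ge3$, the Stiefel manifold $U(k+p)/U(k)$ carries indecomposable δ-homogeneous metrics that are neither normal homogeneous with respect to any group nor weakly symmetric. Thus Question 2 of* [BNN] *has a negative answer.*

**Theorem D.** *A positive definite form $q$ on $\mathfrak m$ is a $G$-g.o. cometric if and only if*
$$q(x)=\sum_{i=1}^r q_i(x^i)+Q(\ell(x)),$$
*where $Q$ is any quadratic form on $S$, and $q_i$ lies in the linear span of the g.o. cometrics of $(\mathfrak g_i,\mathfrak h_i)$.*

These spans are listed in [CCYZ], so Theorem D classifies the $G$-g.o. metrics for every compact connected $G$.

The main tool is a criterion (Proposition 4): a δ-homogeneous cometric is a semidefinite quadratic form in $\lambda(x)$ that is monotone for the dominance order. The "only if" parts of Theorems A and D and of Corollary B use the main theorem of the preprint [CCYZ], stated in §4. The "if" parts and Theorem C do not depend on it.

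## 2. Spectral polynomials

Put $\Delta=\lambda(\mathfrak m)$ and $\mathfrak a=\operatorname{span}\Delta$. Call a polynomial on $\mathfrak m$ *spectral* if its value at $x$ depends only on $\lambda(x)$. Let $\mathcal Z$ be the algebra of real spectral polynomials. We use three known theorems.

**(F1)** (Kirwan; see [LMTW, Theorem 1.1].) For $x\in\mathfrak m$, the set $\mathfrak m\cap\operatorname{Ad}(G)x$ is connected. It is the zero fibre of the moment map of $H^0$ on an adjoint orbit.

**(F2)** [Sj] $\Delta$ is a convex cone generated by finitely many highest weights $\mu_1,\dots,\mu_d$ of irreducible $G$-modules having a nonzero $H$-fixed vector, and it contains all such weights. Thus $\mathfrak a_{\mathbb C}$ is the Cartan space of $X=G_{\mathbb C}/H_{\mathbb C}$.

**(F3)** [Kn1, §6] The integral closure in $\mathbb C[T^*X]$ of the pull-back of $\mathbb C[\mathfrak g_{\mathbb C}^*]^{G}$ under the moment map is a polynomial algebra.

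Lemmas 1 and 3 are real versions of results of Knop. The use of logarithmic derivatives of highest weight functions comes from [Kn2].

**Lemma 1.** *Every $F\in\mathcal Z$ equals $P\circ\lambda$ for a unique polynomial $P$ on $\mathfrak a$.*

*Proof.* Let $\pi$ be the map given by generators of $\mathbb R[\mathfrak g]^G$. The semialgebraic set $(\pi,F)(\mathfrak m)$ projects bijectively onto $\pi(\mathfrak m)$, so the two sets have equal dimension. Hence $F$ is algebraic over the components of $\pi|_{\mathfrak m}$. That is,
$$\sum_{\nu=0}^N P_\nu F^\nu=0\quad\text{on }\mathfrak m_{\mathbb C}, \tag{2}$$
with $P_\nu\in\mathbb R[\mathfrak g]^G$ and $P_N|_\Delta\neq0$.

In the module of highest weight $\mu_j$, choose a highest weight vector $v_j$ and a nonzero $H$-invariant functional $\phi_j$. The set
$$\Omega=\{g\in G_{\mathbb C}:\ \phi_j(gv_j)\ne0\text{ for all }j\}$$
is nonempty and Zariski open, hence connected. For $c\in\mathbb R_{>0}^d$ put $\mu_c=\sum c_j\mu_j$. For $g\in\Omega$ define $\xi_c(g)\in\mathfrak g_{\mathbb C}$, using the complex bilinear inner product, by
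$$\langle\xi_c(g),y\rangle=-\sqrt{-1}\sum_j c_j\frac{\phi_j(ygv_j)}{\phi_j(gv_j)},\qquad y\in\mathfrak g_{\mathbb C}.$$
Then $\xi_c(g)\in\mathfrak m_{\mathbb C}$. Also $\operatorname{Ad}(g^{-1})\xi_c(g)\in\mu_c+\mathfrak u$, where $\mathfrak u$ is the sum of the positive root spaces. So $P_\nu(\xi_c(g))=P_\nu(\mu_c)$.

If $P_N(\mu_c)\ne0$, then by (2) the function $g\mapsto F(\xi_c(g))$ takes finitely many values, so it is constant. By continuity it is constant for every $c$.

Let $g_c$ maximize $\prod_j|\phi_j(gv_j)|^{c_j}$ on the compact group $G$. Since $G$ is Zariski dense in $G_{\mathbb C}$, we have $g_c\in\Omega$. The critical point equation says that $\xi_c(g_c)$ is real, so it lies in $\mathfrak m$. Since $\mathfrak u\cap\mathfrak g=0$, we get $\lambda(\xi_c(g_c))=\mu_c$.

Therefore the value of $F$ over $\mu_c$ is $F(\xi_c(g_0))$, for any fixed $g_0\in\Omega$. This is a polynomial in $c$ that depends only on $\mu_c$, so it equals $P(\mu_c)$ for a polynomial $P$ on $\mathfrak a$. The identity $F=P\circ\lambda$ extends over the boundary of $\Delta$ because $\lambda$ is continuous and proper. Uniqueness holds because $\Delta$ has interior points in $\mathfrak a$. ∎

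From now on we regard $\mathcal Z$ as a graded subalgebra of $\mathbb R[\mathfrak a]$.

**Lemma 2.** *A cometric is $G$-g.o. if and only if it is spectral.*

*Proof.* By the geodesic lemma [KV], $q$ is g.o. if and only if for each $x\in\mathfrak m$ there is $z\in\mathfrak h$ with $[\nabla q(x)+z,x]=0$. Equivalently, $dq_x$ vanishes on $\mathfrak m\cap[\mathfrak g,x]$.

Suppose this holds. Then $q$ is constant along piecewise $C^1$ paths in $\mathfrak m\cap\operatorname{Ad}(G)x$. This set is semialgebraic, and connected by (F1), so $q$ is spectral. This is the argument of [CCYZ, Lemma 3.1].

Conversely, let $q=P\circ\lambda$ and $v\in\mathfrak m\cap[\mathfrak g,x]$. The distance from $x+tv$ to $\operatorname{Ad}(G)x$ is $O(t^2)$, and $\lambda$ is Lipschitz. Hence $dq_x(v)=0$. ∎

**Lemma 3.** *We have $\mathcal Z=\mathbb R[\mathfrak a]^W$ for a finite reflection group $W\subset O(\mathfrak a)$. Its elements are restrictions of elements of the Weyl group of $G$.*

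*Proof.* Let $\Gamma\subset O(\mathfrak a)$ be the group induced by the stabilizer of $\mathfrak a$ in the Weyl group of $G$. The restrictions of $G$-invariant polynomials lie in $\mathcal Z$. They separate generic $\Gamma$-orbits in $\mathfrak a_{\mathbb C}$, so they generate the field $\mathbb R(\mathfrak a)^\Gamma$. Moreover $\mathbb R[\mathfrak a]$ is integral over them.

By Galois theory, the fraction field of $\mathcal Z$ is $\mathbb R(\mathfrak a)^W$ for some $W\subset\Gamma$. If $P\in\mathbb R[\mathfrak a]^W$, then $P\circ\lambda$ is a rational function on $\mathfrak m$ that is integral over $\mathbb R[\mathfrak m]$. So it is a polynomial, and $\mathcal Z=\mathbb R[\mathfrak a]^W$.

An element of the integral closure in (F3) has a finite $G$-orbit, so it is $G$-invariant. It is therefore given by a polynomial on $\mathfrak m_{\mathbb C}$. This polynomial takes finitely many values on each set in (F1), so it is spectral. Conversely, every element of $\mathcal Z$ defines an element of that integral closure. Thus $\mathcal Z\otimes\mathbb C$ is a polynomial algebra. By the Chevalley–Shephard–Todd theorem, $W$ is generated by reflections. ∎

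By the structure of finite reflection groups, there is an orthogonal decomposition
$$\mathfrak a=\mathfrak a^W\oplus\bigoplus_E E$$
in which the $E$ are nontrivial, irreducible and pairwise non-isomorphic. So the spectral quadratic forms are exactly
$$B(\lambda)=B(\operatorname{pr}_{\mathfrak a^W}\lambda)+\sum_E\gamma_E|\operatorname{pr}_E\lambda|^2, \tag{3}$$
with an arbitrary form on $\mathfrak a^W$ and arbitrary real $\gamma_E$.

## 3. A criterion for δ-homogeneity

Let $C\subset\mathfrak t\cap\mathfrak g_0^\perp$ be the cone generated by the positive roots. It is dual to $\mathfrak t_+$. We use two standard consequences of Kostant's convexity theorem:

- $\lambda(x)+\lambda(y)-\lambda(x+y)\in C$ for all $x,y\in\mathfrak g$.
- If $\lambda,\mu\in\mathfrak t_+$ and $\mu-\lambda\in C$, then $\lambda$ lies in the convex hull of the Weyl group orbit of $\mu$.

**Proposition 4.** *A cometric $q$ is $G$-δ-homogeneous if and only if $q=B\circ\lambda$ for a positive semidefinite quadratic form $B$ on $\mathfrak a$ such that*
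$$B(\lambda,\beta)\ge0\qquad\text{for all }\lambda\in\Delta,\ \beta\in\mathfrak a\cap C. \tag{4}$$

*Proof.* By [BN1, Theorem 8], the metric is $G$-δ-homogeneous if and only if its unit ball is the orthogonal projection of an invariant centrally symmetric convex body in $\mathfrak g$. Passing to support functions, this says that $\sqrt q$ extends to an $\operatorname{Ad}(G)$-invariant norm on $\mathfrak g$.

Suppose such a norm exists. Then $q$ is spectral, so $q=B\circ\lambda$ by Lemma 1, and $B=\|\cdot\|^2$ on $\Delta$. Thus $B$ is convex on an open subset of $\mathfrak a$, hence semidefinite.

Let $\lambda$ be interior to $\Delta$ in $\mathfrak a$, and let $\beta\in\mathfrak a\cap C$. For small $t>0$ we have $\lambda+t\beta\in\Delta$ and $\|\lambda\|\le\|\lambda+t\beta\|$. Differentiating gives (4) at interior points, and continuity gives it everywhere.

Conversely, let $B$ be as stated, and let $D$ be the convex hull of $\operatorname{Ad}(G)\{x\in\mathfrak m:q(x)\le1\}$. This set is compact, symmetric and invariant. It spans $\mathfrak g$, because $\mathfrak h$ contains no nonzero ideal of $\mathfrak g$.

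Let $y\in D\cap\mathfrak m$. Write it as a convex combination $\sum t_j\operatorname{Ad}(g_j)x_j$ with $x_j\in\mathfrak m$ and $q(x_j)\le1$. Put $\mu=\sum t_j\lambda(x_j)$. Then $\mu\in\Delta$ by (F2), $B(\mu)\le1$ by convexity, and $\mu-\lambda(y)\in\mathfrak a\cap C$. By (4),
$$B(\mu)-q(y)=B\big(\mu+\lambda(y),\ \mu-\lambda(y)\big)\ge0 .$$
Hence $D\cap\mathfrak m=\{q\le1\}$, and the norm with unit ball $D$ extends $\sqrt q$. ∎

## 4. Simple Lie algebras

In this section $\mathfrak g$ is simple and $\mathfrak h\neq\mathfrak g$. We drop the index $i$, and write $\mathfrak n$ for the normalizer of $\mathfrak h$ in $\mathfrak g$. We quote two classification results.

**(F4)** [CCYZ, main theorem and its corollary] The span of the g.o. cometrics is one-dimensional, except for the pairs of types 1–5 and the following pairs of type 0:

- **R1:** $(\mathfrak{so}(2n+1),\ \mathfrak{su}(n)$ or $\mathfrak u(n))$ with $n\ge3$.
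- **R2:** $(\mathfrak{so}(d+p),\mathfrak l\oplus\mathfrak r)$ with $\mathfrak l\subset\mathfrak{so}(d)$ and $\mathfrak r\subset\mathfrak{so}(p)$. Here either $\mathfrak l=\mathfrak{spin}(7)$, $d=8$, $p\in\{2,3\}$, or $\mathfrak l=\operatorname{Lie}G_2$, $d=7$, $p=2$.
- **R3:** $(\mathfrak{so}(8),\operatorname{Lie}G_2)$.

The span has dimension three for $(\mathfrak{su}(2n+1),\mathfrak{sp}(n))$ and R3. It has dimension two for the other exceptions.

**(F5)** [Lo1, Theorem 1.3] In type 2, $\mathfrak a=\{\lambda_{p+1}=\dots=\lambda_k\}$. In R1 and R2, $\mathfrak a=\mathfrak t$, except that $\mathfrak a=\{\lambda_3=\lambda_4\}$ when $\mathfrak g=\mathfrak{so}(10)$. In R3, $\mathfrak a=\{\lambda_2=\lambda_3\}$.

For each exception in (F4) we now find a *spectral splitting*. By this we mean an orthogonal decomposition of $\mathfrak a$ for which the squared lengths of the components belong to $\mathcal Z$.

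In types 1, 2 and 3 we put $\mathfrak k=\mathfrak h$, $\mathfrak{su}(k)$ and $\mathfrak{sp}(n)$ respectively. Let $\zeta$ span the centre of the centralizer of $\mathfrak k$. We shall see that $s(x)$ is a nonzero constant times $\langle x,\zeta\rangle$. When $s\neq0$ on $\mathfrak m$, we also construct test vectors
$$\beta^\pm\in\mathfrak a\cap C\qquad\text{with}\qquad\pm\langle\beta^\pm,e\rangle>0.$$

### Type 1

Here $\mathfrak m=\mathbb R\zeta\oplus\mathfrak p$, where $\mathfrak p$ is the tangent space of a Hermitian symmetric space. Write the table entry for $e$ as $\omega_+-\omega_-$, and normalize $\zeta$ so that $\lambda(\pm\zeta)=\omega_\pm$.

Rescaling the normal metric along $\zeta$ gives g.o. metrics [Ta]. So $\langle x,\zeta\rangle^2$ is spectral, and by (F1) so is $\langle x,\zeta\rangle$. By Lemma 1 it equals $\langle\lambda(x),e'\rangle$ for some $e'\in\mathfrak a$.

Let $\lambda^*=-w_0\lambda$, where $w_0$ is the longest element of the Weyl group. Since $\lambda(-x)=\lambda(x)^*$, this isometry preserves $\mathfrak a$ and sends $e'$ to $-e'$. It fixes $\lambda(\mathfrak p)=\Delta\cap e'^\perp$ pointwise, because an element of $\exp\mathbb R\zeta$ acts as $-1$ on $\mathfrak p$. That set spans $\mathfrak a\cap e'^\perp$, because $e'$ takes both signs on the convex cone $\Delta$.

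So $*$ acts on $\mathfrak a$ as the reflection along $e'$. As $\omega_+^*=\omega_-$, the vector $e'$ is a multiple of $e$. Thus $s$ is linear, $\mathfrak a=\mathbb Re\oplus(\mathfrak a\cap e^\perp)$ is a spectral splitting, and
$$\langle\lambda^*,\beta\rangle=\langle\lambda,\beta\rangle-2\langle\lambda,e\rangle\langle\beta,e\rangle\qquad(\lambda,\beta\in\mathfrak a). \tag{5}$$
For $\lambda\in\Delta$, both $\lambda$ and $\lambda^*$ are dominant. So (5) gives
$$\langle\lambda,\beta\rangle\ge2\big(\langle\lambda,e\rangle\langle\beta,e\rangle\big)_+\qquad(\lambda\in\Delta,\ \beta\in\mathfrak a\cap C). \tag{6}$$

The space $\mathfrak p$ contains root planes and all roots are conjugate, so the highest root $\theta$ lies in $\lambda(\mathfrak p)$. Put
$$\beta^-=\theta-\frac{\omega_+-\omega_-}{\langle\omega_+-\omega_-,\omega_+\rangle},\qquad\beta^+=(\beta^-)^* .$$
We have $\langle\theta,\omega_j\rangle\ge1$ for all $j$, with equality for $\omega_+$. The numbers $\langle\omega_+-\omega_-,\omega_j\rangle$ are the simple root coefficients of $\omega_+-\omega_-$. In the three cases this vector is
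$$\sum_j\Big(\min(p,j)-\min(k,j)+\tfrac{(k-p)j}{k+p}\Big)\alpha_j,\qquad \tfrac12(\alpha_{2n+1}-\alpha_{2n}),\qquad\tfrac13(2\alpha_1+\alpha_3-\alpha_5-2\alpha_6).$$
In each case the largest coefficient is the one belonging to $\omega_+$. Hence $\beta^\pm\in\mathfrak a\cap C$ and $\langle\omega_+,\beta^-\rangle=0$. By (5), equality holds in (6) for all four pairs $(\omega_\pm,\beta^\pm)$. Therefore
$$\langle\lambda(x),\beta^\pm\rangle=2\big(s(x)\langle\beta^\pm,e\rangle\big)_+\quad\text{if }x\in\mathfrak m\text{ commutes with }\mathfrak k. \tag{7}$$

### Type 2

An element of $\mathfrak m$ is $\sqrt{-1}$ times a Hermitian matrix
$$tI+\begin{pmatrix}Y&Z\\Z^*&0\end{pmatrix},\qquad \operatorname{tr}Y=-(k+p)t,$$
where $Y$ has size $p\times p$. Cauchy interlacing gives $\lambda_{p+1}=\dots=\lambda_k=t$. So $s$ is linear. It is nonzero because $\zeta\notin\mathfrak h$. A spectral splitting is $\mathfrak a=\mathbb Re\oplus(\mathfrak a\cap e^\perp)$.

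Put $\varphi=\varepsilon_{p+1}+\dots+\varepsilon_k$ and
$$\beta^+=\varphi-(k-p)\varepsilon_{k+1},\qquad\beta^-=(k-p)\varepsilon_p-\varphi .$$
These vectors lie in $\mathfrak a\cap C$ by (F5). If $Z=0$ and $Y$ has eigenvalues of both signs, then $\lambda_p=t=\lambda_{k+1}$. Hence
$$\langle\lambda(x),\beta^\pm\rangle=0\quad\text{if }x\text{ commutes with }\mathfrak k\text{ and }Y\text{ has eigenvalues of both signs.} \tag{8}$$

### Type 3

For $x\in\mathfrak m$, the upper left $2n\times2n$ block of $-\sqrt{-1}\,x$ is quaternionic Hermitian. Its eigenvalues therefore come in pairs, with values $y_1\ge\dots\ge y_n$. Interlacing gives $\lambda_{2j}=y_j$. So $\sum\lambda_{2j}$ is linear on $\mathfrak m$, and $\sum\lambda_{2j}^2$ is quadratic.

By the converse of the interlacing theorem, $\lambda(\mathfrak{sp}(n)^\perp)=\mathfrak t_+$ and $\lambda(\mathfrak n^\perp)=\mathfrak t_+\cap e^\perp$.

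Let $E_{\rm odd}$ and $E_{\rm even}$ be the spaces of zero-sum vectors supported on the odd and on the even coordinates. We obtain the spectral splitting
$$\mathfrak a=\mathbb Re\oplus E_{\rm odd}\oplus E_{\rm even},$$
with $\mathbb Re$ omitted if $\zeta\in\mathfrak h$. For $n=2$ we have $E_{\rm even}=\mathbb Rf$, and $\rho(x)$ is half the squared length of the component of $x$ in $\mathfrak{su}(4)\ominus\mathfrak{sp}(2)$.

If $\zeta\notin\mathfrak h$, put $\beta^+=\alpha_2$ and $\beta^-=\alpha_3$. If $x$ commutes with $\mathfrak k$, then $\lambda(x)$ is a multiple of $\omega_1$ or $\omega_{2n}$. Hence
$$\langle\lambda(x),\beta^\pm\rangle=\langle\lambda(x),f\rangle=0\quad\text{if }x\text{ commutes with }\mathfrak k. \tag{9}$$

### Type 4

An element $x\in\mathfrak m$ is conjugate to a single block $\begin{pmatrix}v\mathbf i&-w\\w&0\end{pmatrix}$ with $v=|x_{11}|$ and $w\ge0$. Thus $\lambda_1-\lambda_2=v$, $\lambda_1\lambda_2=w^2$, and the other coordinates vanish. Hence $\rho(x)=\frac12|x_{11}|^2$. A spectral splitting is $\mathfrak a=\mathbb Ru\oplus\mathbb Rf$, where $u=(\varepsilon_1+\varepsilon_2)/\sqrt2$.

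### Type 5 and R2

Type 5 has the form R2 with $d=8$ and $p=1$. Put $m=\lfloor d/2\rfloor$. The $\mathfrak{so}(d)$-block of $x\in\mathfrak m$ is a Clifford multiplication if $d=8$, and a cross product operator if $d=7$. So its $m$ rotation parameters all equal one number $t\ge0$, and $t^2$ is quadratic in $x$.

Interlacing gives $\lambda_{p+1}=\dots=\lambda_m=t$. With $\varphi=\varepsilon_{p+1}+\dots+\varepsilon_m$, the form $\langle\lambda,\varphi\rangle^2$ is therefore spectral.

In type 5, $\Delta$ is generated by $\varepsilon_1$ and $(1,1,1,1)$. A spectral splitting is $\mathbb R\varepsilon_1\oplus\mathbb Rf$. The form $\rho=3t^2$ is $\frac34$ of the squared length of the $\mathfrak{so}(8)$-block.

In R2, a spectral splitting is $\mathbb R\varphi\oplus(\mathfrak a\cap\varphi^\perp)$. Take a block with $t=1$. Couple one of its rotation planes to a plane in $\mathbb R^p$ by the complex matrix $\begin{pmatrix}\mathbf i&-\sqrt2\\ \sqrt2&0\end{pmatrix}$, whose eigenvalues are $2\mathbf i$ and $-\mathbf i$. This gives $x\in\mathfrak n^\perp$ with
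$$\lambda(x)=(2,1,\dots,1).$$
For $\mathfrak{so}(10)$, replace $x$ by $-x$ if necessary to fix the last sign.

The vectors $\varphi-(m-p)\varepsilon_{m+1}$ and $(m-p)\varepsilon_p-\varphi$ lie in $\mathfrak a\cap C$. They are orthogonal to $\lambda(x)$, and their products with $\varphi$ have opposite signs. So $a|\lambda|^2+b\langle\lambda,\varphi\rangle^2$ satisfies (4) only if $b=0$.

### R1

The $\mathfrak{so}(2n)$-block of $x\in\mathfrak m$ is $tJ+P$, where $J$ is the complex structure and $PJ=-JP$. Its square is $P^2-t^2I$. The operators $J$ and $P$ give a quaternionic structure on each eigenspace of $P^2$ with nonzero eigenvalue. So the rotation parameters $y_1\ge\dots\ge y_n\ge0$ of the block satisfy $y_{2j-1}=y_{2j}$, and $y_n=|t|$ if $n$ is odd.

Interlacing gives $\lambda_{2j}=y_{2j}$, so $\sum\lambda_{2j}^2$ is quadratic on $\mathfrak m$. The odd and even coordinate subspaces form a spectral splitting.

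Take $t=0$, take $P$ of rank four with unit rotation parameters, and take a unit vector of $\ker P$ as the last column. This gives $x\in\mathfrak n^\perp$ with $\lambda(x)=(1,1,1,0,\dots,0)$. For $B=a|\lambda|^2+b\sum\lambda_{2j}^2$ we find $B(\lambda(x),\alpha_1)=-b$ and $B(\lambda(x),\alpha_2)=b$. So (4) forces $b=0$.

### R3

Interlacing with the $\mathfrak{so}(7)$-block shows that $(\lambda_2+\lambda_3)^2$ is spectral. Triality preserves $\mathfrak h$ and permutes the orthogonal basis
$$\eta_1=\varepsilon_2+\varepsilon_3,\qquad\eta_2=\varepsilon_1-\varepsilon_4,\qquad\eta_3=\varepsilon_1+\varepsilon_4$$
of $\mathfrak a$. So the three lines $\mathbb R\eta_j$ form a spectral splitting.

Let $\{j,k,l\}=\{1,2,3\}$. Since $\varepsilon_1\in\Delta$, triality gives $\eta_j+\eta_k\in\Delta$. The vector $\eta_l+\eta_j-\eta_k$ is $\alpha_2$ plus twice another simple root, so it lies in $C$. For $B=\sum c_j\langle\lambda,\eta_j\rangle^2$, condition (4) gives $c_j\ge c_k$. Hence all $c_j$ are equal.

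**Proposition 5.** *Let $\mathfrak g$ be simple and $\mathfrak h\ne\mathfrak g$.*

1. *The splittings above are the decompositions of $\mathfrak a$ into irreducible $W$-modules. For all other pairs, $\mathfrak a$ is irreducible.*
2. *We have $\mathfrak a^W=\mathbb Re$ if $s\neq0$ on $\mathfrak m$, and $\mathfrak a^W=0$ otherwise. Its orthogonal complement in $\mathfrak a$ is $\mathfrak a'=\mathfrak a\cap e^\perp$.*
3. *Suppose an irreducible summand of $\mathfrak a'$ is orthogonal to $\lambda(\mathfrak n^\perp)$. Then either $\mathfrak h=0$, or the pair has type 4 and the summand is $\mathbb Rf$.*
4. *In type 0, every $W$-invariant quadratic form satisfying (4) is a multiple of $|\lambda|^2$.*

*Proof.* By Lemma 2, the space of $W$-invariant quadratic forms has the dimension given in (F4). The parts of a spectral splitting are $W$-invariant, and in each case their number equals that dimension. This proves part 1. Part 4 then follows from the computations for R1–R3.

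A trivial irreducible summand is a line whose coordinate is a nonzero linear form on $\mathfrak m$. That coordinate takes both signs on $\Delta$. Every one-dimensional summand in part 1, other than $\mathbb Re$, has a coordinate of constant sign on $\Delta$. This proves part 2.

For part 3, let $\mathfrak h\neq0$, so that $\mathfrak n^\perp\neq0$. Since $s$ vanishes on $\mathfrak n^\perp$, the set $\lambda(\mathfrak n^\perp)$ contains a nonzero vector of $\mathfrak a'$. This settles all cases with $\mathfrak a'$ irreducible. In type 3, type 5 and R3, the set $\lambda(\mathfrak n^\perp)$ spans $\mathfrak a'$; in the last two cases this is because $\mathfrak n=\mathfrak h$. In R1 and R2, the vector $\lambda(x)$ constructed above has nonzero components in both summands. In type 4, $\langle\lambda(x),u\rangle>0$ for every $x\ne0$. ∎

## 5. Arbitrary compact groups

Now let $G$ be arbitrary. Write $\Delta_i,\mathfrak a_i,\mathfrak a_i',\mathfrak n_i,W_i$ for the objects attached to $(\mathfrak g_i,\mathfrak h_i)$. Let $\pi_i$ be the projection to $\mathfrak g_i$. Since $\pi_i(\mathfrak m)=\mathfrak m_i$, we have $\pi_i(\Delta)=\Delta_i$ and $\pi_i(\mathfrak a)=\mathfrak a_i$.

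For a nontrivial irreducible summand $E\subset\mathfrak a$, put $J(E)=\{i\ge1:\pi_i(E)\ne0\}$. Related reductions for Weyl groups of $G$-varieties appear in [Lo2].

**Proposition 6.**

1. *The irreducible summands of $\mathfrak a_i'$ are the spaces $\pi_i(E)$ with $i\in J(E)$, and distinct $E$ give distinct summands. For such $i$, the function $|\operatorname{pr}_{\pi_i(E)}\lambda^i|$ is a positive multiple of $|\operatorname{pr}_E\lambda|$ on $\mathfrak a$.*
2. *We have $\mathfrak a^W=S$ and $\operatorname{pr}_{\mathfrak a^W}\lambda(x)=\ell(x)$.*
3. *If $J(E)=\{i\}$, then $E\subset\mathfrak a_i'$. If $|J(E)|\ge2$, then for each $i\in J(E)$ either $\mathfrak h_i=0$, or $i$ has type 4 and $\pi_i(E)=\mathbb Rf_i$.*

*Proof.* Elements of $W$ come from the Weyl group of $G$. So $W$ acts on each $\mathfrak a_i$, the maps $\pi_i$ are equivariant, and $\pi_0(E)=0$ for all $E$.

For $P\in\mathbb R[\mathfrak a_i]$, the function $P(\lambda(x^i))$ is polynomial on $\mathfrak m$ if and only if it is polynomial on $\mathfrak m_i$. By Lemma 3, $W$ and $W_i$ have the same invariants on $\mathfrak a_i$. So the image of $W$ in $O(\mathfrak a_i)$ is $W_i$. Part 1 follows from Schur's lemma, because the $E$ are pairwise non-isomorphic.

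Put $V=\mathfrak g_0\oplus\bigoplus\mathbb Re_i$. By Proposition 5(2), $\mathfrak a^W\subset V$ and every $E$ is orthogonal to $V$. Since $\ell=\operatorname{pr}_V\circ\lambda$, part 2 follows.

The first statement of part 3 is immediate. Suppose $i,j\in J(E)$ are distinct, and let $x\in\mathfrak g_i\ominus\mathfrak n_i$. Since $\mathfrak h_i$ is an ideal of $\mathfrak h$, we have $\pi_i(\mathfrak h)\subset\mathfrak n_i$. Hence $x\in\mathfrak m$. As $x^j=0$, part 1 gives $\operatorname{pr}_E\lambda(x)=0$, and then $\lambda(x)\perp\pi_i(E)$. Now apply Proposition 5(3). ∎

**Proof of Theorem D.** The displayed forms are spectral, so they are g.o. by Lemma 2. Conversely, a g.o. cometric has the form (3). By Proposition 6, its first term is a quadratic form in $\ell(x)$, and each other term is a spectral quadratic form of a single component $x^i$. By Lemma 2, the latter lies in the span of the g.o. cometrics of $(\mathfrak g_i,\mathfrak h_i)$. ∎

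## 6. Proof of Theorem A

A form (1) equals $B\circ\lambda$, where for $\lambda,\beta\in\mathfrak a$
$$B(\lambda,\beta)=\sum_{i=1}^r\Big(a_i\langle\lambda^i,\beta^i\rangle-b_i\langle\lambda,f_i\rangle\langle\beta,f_i\rangle\Big)+Q(\sigma,\tau). \tag{10}$$
Here $\sigma=\operatorname{pr}_V\lambda$ and $\tau=\operatorname{pr}_V\beta$. Both lie in $S$.

### Sufficiency

Assume (a)–(c). Since $e_i\perp f_i$ and $0\le b_i\le a_i$, we have
$$a_i|\lambda^i|^2-b_i\langle\lambda,f_i\rangle^2\ge a_i\sigma_i^2 .$$
So (a) implies that $B$ is semidefinite.

Let $\lambda\in\Delta$ and $\beta\in\mathfrak a\cap C$. Then $\tau\in S_0$ and $\beta^i\in\mathfrak a_i\cap C$. We claim that the $i$-th term of (10) is nonnegative. This is clear if $b_i=0$ or $f_i=0$. Otherwise it suffices to show that
$$\langle\lambda^i,\beta^i\rangle-\langle\lambda,f_i\rangle\langle\beta,f_i\rangle\ge0 .$$
We compute the left side in the coordinates of the $i$-th factor.

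- In type 4 it is $\frac12(\lambda_1+\lambda_2)(\beta_1+\beta_2)\ge0$.
- In type 5 it is $\lambda_1\beta_1\ge0$.
- In type 3 we have $n=2$ and $\tau_i=0$, either by (c) or because $s_i=0$. So $\beta_2+\beta_4=0=\beta_1+\beta_3+\beta_5$. The expression is $(\lambda_1-\lambda_3)\beta_1-(\lambda_3-\lambda_5)\beta_5$. It is nonnegative because $\beta_1\ge0\ge\beta_5$.

In type 1, inequality (6) shows that the $i$-th term is at least $2a_i(\sigma_i\tau_i)_+$. Now (b) gives (4), and Proposition 4 applies.

### Necessity

Let $q$ be $G$-δ-homogeneous. By Proposition 4, $q=B\circ\lambda$, where $B$ is semidefinite and satisfies (4). It has the form (3) with all $\gamma_E\ge0$.

**Step 1: formula (1) and condition (a).** We find numbers $0\le b_i\le a_i$ such that
$$\sum_E\gamma_E|\operatorname{pr}_E\lambda|^2=\sum_i\Big(a_i|\operatorname{pr}_{\mathfrak a_i'}\lambda^i|^2-b_i\langle\lambda,f_i\rangle^2\Big). \tag{11}$$

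First suppose that $\mathfrak h_i\ne0$ and that $i$ is not of type 4. By Proposition 6(3), $\mathfrak a_i'$ is a sum of summands $E$ of $\mathfrak a$. Since $\pi_i(\Delta)=\Delta_i$, condition (4) gives
$$B(\lambda,\beta)\ge0\qquad(\lambda\in\Delta_i\cap\mathfrak a_i',\ \beta\in\mathfrak a_i'\cap C).$$

- In types 0, 1 and 2, Proposition 5 gives $B=a_i|\cdot|^2$ on $\mathfrak a_i'$. Put $b_i=0$.
- In type 5, call the coefficients of $B$ on $\mathbb R\varepsilon_1$ and $\mathbb Rf_i$ respectively $a_i$ and $a_i-b_i$. Both are nonnegative. The pair $\lambda=(1,1,1,1)$, $\beta=(3,-1,-1,-1)$ gives $3b_i\ge0$.
- In type 3, call the coefficients on $E_{\rm odd}$ and $E_{\rm even}$ respectively $a_i$ and $a_i-b_i$. The pair $\lambda=(1,1,0,\dots,0,-1,-1)$, $\beta=\alpha_1+\alpha_{2n}$ gives $2b_i\ge0$. If $n\ge3$, the pair $\lambda=(1,1,1,0,\dots,0,-1,-1,-1)$, $\beta=\alpha_2+\alpha_{2n-1}$ gives $-2b_i\ge0$, so $b_i=0$.

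Next, for $i$ of type 4, the line $\mathbb Ru_i$ is a summand of $\mathfrak a$ by Proposition 6(3). Let $a_i$ be its coefficient in $B$.

The sets $J(E)$ of the remaining summands $E$ partition the set of indices that have type 4 or have $\mathfrak h_i=0$. Fix such an $E$ and put $J=J(E)$.

Suppose some $j\in J$ has $\mathfrak h_j=0$. Then $\gamma_E|\operatorname{pr}_E\lambda|^2=a_j|\lambda^j|^2$ for some $a_j\ge0$. Put $b_j=0$. For the other $i\in J$, put $b_i=a_i$ in type 4, and $a_i=b_i=0$ otherwise.

Suppose instead that all $i\in J$ have type 4. Then $E$ is spanned by a vector $w=\sum_{i\in J}c_if_i$. We may take all $c_i>0$, because each $f_i$ is nonnegative on $\Delta$. Choose $x\in\mathfrak m$ with $\operatorname{pr}_E\lambda(x)=w$.

Average $x$ over the adjoint action of $\prod_{i\in J}Sp(n_i-1)$, which preserves $\mathfrak m$. For $i\in J$, this keeps the corner entry of $x^i$ and kills its other entries. So the resulting $\lambda\in\Delta$ has $\lambda^i=c_i(u_i+f_i)$ for $i\in J$. The vector $\beta=\sum_{i\in J}c_i(u_i-f_i)$ lies in $\mathfrak a\cap C$, and (4) gives
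$$0\le B(w)\le\sum_{i\in J}a_ic_i^2 .$$
Hence we can choose $b_i\in[0,a_i]$ with $B(w)=\sum_{i\in J}(a_i-b_i)c_i^2$.

This proves (11). Define $Q(\sigma)=B(\sigma)-\sum a_i\sigma_i^2$ on $S=\mathfrak a^W$. Then (1) and (10) hold. Condition (a) holds because $B$ is semidefinite.

**Step 2: condition (c).** Let $\tau\in S_0$. If $\tau_i\neq0$, let $\beta^i$ be the positive multiple of the test vector $\beta^+$ or $\beta^-$ of §4 that satisfies $\langle\beta^i,e_i\rangle=\tau_i$. If $\tau_i=0$, put $\beta^i=0$.

In types 1–3 we have $\beta^i-\tau_ie_i\in\mathfrak a_i'\subset\mathfrak a$. Also $\tau=\sum\tau_ie_i\in\mathfrak a$. Therefore
$$\beta(\tau):=\sum_i\beta^i\in\mathfrak a\cap C,\qquad\operatorname{pr}_V\beta(\tau)=\tau .$$

Suppose $(\mathfrak g_i,\mathfrak h_i)=(\mathfrak{su}(5),\mathfrak{sp}(2))$ and $\tau_i\ne0$. Multiply $\tau$ by a real number so that $\beta^i=\alpha_2$. Choose $x\in\mathfrak g_i\ominus\mathfrak n_i\subset\mathfrak m$ with $\lambda(x)=(1,1,1,-1,-2)$. Then $\ell(x)=0$, and (10) gives $B(\lambda(x),\beta(\tau))=-b_i$. So $b_i=0$.

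**Step 3: condition (b).** Let $K\subset H$ be the compact connected semisimple subgroup with Lie algebra $\bigoplus\mathfrak k_i$, summed over the indices of types 1–3. Averaging over $K$ preserves $\mathfrak m$ and $\ell$. It also preserves the $\mathfrak{su}(p)$-component in each factor of type 2.

We claim that, for each factor of type 2, the $\mathfrak{su}(p)$-component does not vanish identically on $\mathfrak m^K\cap\ker\ell$. Otherwise, by averaging, it vanishes on
$$\ker\ell=(\mathfrak h+\mathfrak z)^\perp,\qquad\text{where }\mathfrak z=\mathfrak g_0+\sum_j\mathbb R\zeta_j .$$
Then $\mathfrak{su}(p)\subset\mathfrak h+\mathfrak z$. The algebra $\mathfrak z$ is abelian and commutes with $\mathfrak{su}(p)$. Given $v,v'\in\mathfrak{su}(p)$, choose $z,z'\in\mathfrak z$ with $v-z,\ v'-z'\in\mathfrak h$. Then $[v,v']=[v-z,v'-z']\in\mathfrak h$. So $\mathfrak{su}(p)\subset\mathfrak h$, contrary to the definition of type 2. This proves the claim.

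Hence a generic $x'\in\mathfrak m^K\cap\ker\ell$ has a nonzero traceless block $Y$ in every factor of type 2.

Now let $\sigma\in S$ and $\tau\in S_0$. Choose $x\in\mathfrak m^K$ with $\ell(x)=\sigma$. After adding a large multiple of $x'$, each block $Y$ of $x$ has eigenvalues of both signs. By (4) and (7)–(10),
$$0\le B(\lambda(x),\beta(\tau))=Q(\sigma,\tau)+2\sum_{i\text{ of type }1}a_i(\sigma_i\tau_i)_+ .$$
This is (b), and Theorem A is proved. ∎

## 7. Consequences

### Proof of Corollary B

Here $S=S_0$. In types 2 and 3, condition (b) forces $Q=0$. For $(\mathfrak{su}(5),\mathfrak{sp}(2))$, condition (c) forces $b=0$. In type 1, conditions (a) and (b) say exactly that $q=a|x|^2-bs(x)^2$ with $0\le b\le a$.

So non-normal metrics occur precisely in types 1, 4 and 5 and on $B^{13}$. By §4 they are
$$q=a|x|^2-b\kappa|x_{\rm vert}|^2,\qquad0<b\le a .$$
We have $\kappa=\frac12$ in type 4 and on $B^{13}$, and $\kappa=\frac34$ in type 5. In type 1,
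$$\kappa=\frac{\langle\omega_+,e\rangle^2}{|\omega_+|^2}=\frac12\Big(1-\frac{\langle\omega_+,\omega_-\rangle}{|\omega_+|^2}\Big).$$
The last quotient is $p/k$, $(2n-1)/(2n+1)$ and $1/2$ in the three cases. Finally $T=1/(1-\kappa)$. ∎

### Proof of Theorem C

**The Stiefel metrics.** Let $N=k+p$ and $M=U(N)/U(k)$. Identify $\mathfrak m$ with the Hermitian matrices $X=\begin{pmatrix}Y&Z\\Z^*&0\end{pmatrix}$, and put
$$q_c=\operatorname{tr}X^2-c(\operatorname{tr}X)^2,\qquad\frac1N<c\le\frac1{2p}.$$
This form is positive definite, since $c<1/p$. It is also invariant under the right action of $U(p)$.

The simple factor $\mathfrak{su}(N)$ has type 2. The space $S$ is a line with coordinate $\operatorname{tr}X$, and $S_0=0$. We have
$$|x^1|^2=\operatorname{tr}X^2-\tfrac1N(\operatorname{tr}X)^2,\qquad s_1^2=\tfrac{k-p}{2pN}(\operatorname{tr}X)^2 .$$
So $q_c$ has the form (1) with $a_1=1$, and condition (a) reads $c\le1/(2p)$. Conditions (b) and (c) are vacuous. Hence $q_c$ is δ-homogeneous.

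Each manifold $M$ in Theorem C is simply connected. It is a Riemannian submersion over an irreducible symmetric space, which in the Stiefel case is $\mathrm{Gr}_p(\mathbb C^N)$. Let $\mathfrak s$ be the simple isometry algebra of the base; it acts transitively on $M$. Let $I$ be the identity component of the isometry group of $M$, with Lie algebra $\mathfrak i$. Its isotropy group $I_o$ is connected.

**The group $I$ preserves the vertical distribution.**

In type 1, suppose $I_o$ moves the vertical unit vector. The tangent space of its orbit is a nonzero $H$-submodule of the irreducible module $\mathfrak p$. So $I_o$ is transitive on the unit sphere. Then $M$ is two-point homogeneous of odd dimension, hence a sphere. By the Gysin sequence, the base has the Betti numbers of a complex projective space. This is false: the Euler characteristics $\binom{k+p}{p}$, $4^n$ and $27$ exceed $kp+1$, $n(2n+1)+1$ and $17$ respectively.

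On $B^{13}$, the isotropy representation of $H$ has two irreducible summands, of dimensions $5$ and $8$. If $I_o$ does not preserve them, it is irreducible on $\mathbb R^{13}$. The only irreducible connected subgroups of $SO(13)$ are $SO(3)$ and $SO(13)$. So $M$ would be a sphere, which contradicts $\pi_2(B^{13})\ne0$.

On the Stiefel manifold, $U(k)\times U(p)$ acts on the tangent space with three inequivalent irreducible summands: $\mathbb R$, $\mathfrak{su}(p)$ and the horizontal space. Varying $c$ rescales the central circle fibration by $t=1/(1-cp)$. The curvature of this circle bundle is a multiple of the pulled-back Kähler form of the Grassmannian. By the canonical variation formulas [Be, 9.70], the three Ricci eigenvalues are
$$A_1t,\qquad A_2,\qquad A_3-A_4t,$$
where the $A_j$ are constants and $A_1,A_4>0$. For all but at most two values of $c$, the horizontal space is thus a full Ricci eigenspace, and $I$ preserves it. We discard the exceptional values.

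**The isometry algebra.** It follows that $I$ acts isometrically on the base. So $\mathfrak i=\mathfrak s+\mathfrak c$, where $\mathfrak c$ is the ideal of vertical Killing fields.

The flows of $\mathfrak c$ commute with horizontal lifting of paths. The horizontal distribution is bracket generating, so any two points are joined by a horizontal path. Hence a field in $\mathfrak c$ that vanishes at one point vanishes everywhere. So $\dim\mathfrak c$ is at most the fibre dimension, which is less than $\dim\mathfrak s$.

The projection of $\mathfrak s$ to $\mathfrak c$ along a complementary ideal is therefore zero, and $\mathfrak i=\mathfrak s\oplus\mathfrak c$ is a sum of ideals. In the Stiefel case, $\mathfrak c=\mathfrak u(p)$.

**The metrics are not normal.** Suppose $M$ is normal homogeneous for some transitive group. Then its cometric is $\xi\mapsto\sum_j\xi(K_j)^2$ for certain Killing fields $K_j$. Averaging over $I$, the cometric is the pull-back of an invariant semidefinite form on $\mathfrak i^*$ under the moment map $\mu:T^*M\to\mathfrak i^*$.

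So the cometric is a multiple of the $\mathfrak s$-normal cometric, plus a semidefinite form that vanishes on horizontal covectors. Our cometrics agree with a multiple of the $\mathfrak s$-normal cometric on horizontal covectors, and are strictly smaller on some vertical covector. This is a contradiction. It proves part 1, and the non-normality in part 2.

**The Stiefel metrics are indecomposable.** A de Rham splitting would be $I_o$-invariant. The horizontal space is an irreducible summand of multiplicity one, so it would be tangent to one factor. This is impossible, because the horizontal distribution is bracket generating.

**The Stiefel metrics are not weakly symmetric.** Suppose every covector at the origin is reversed by an isometry fixing the origin. Let $h$ run over the finitely many coset representatives of $I_o$ in the full isotropy group. The closed sets $\{x:-x\in hI_ox\}$ cover $\mathfrak m$, so one of them has interior points. For that $h$ we get $F(-x)=F(hx)$ for all $I_o$-invariant polynomials $F$.

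Regard these polynomials as $I$-invariant functions on $T^*M$. The map $h$ preserves Poisson brackets, while $\xi\mapsto-\xi$ reverses their sign. So all these functions Poisson commute.

At a generic point, their Hamiltonian vector fields span $\ker d\mu$. Since the functions commute, these fields are tangent to the $I$-orbit. Hence
$$\dim(\mathfrak m/I_o)\le\dim\big(\mu(T^*M)/I\big).$$
The right side is at most $3p$. Indeed, the orbit of the moment image of $X$ is determined by the eigenvalues of $Y$ and of $X$, and $X$ has rank at most $2p$.

On the other hand, the pair $(Y,ZZ^*)$, up to conjugation by $U(p)$, is an invariant of $I_o$. Such pairs fill an open set of dimension $2p^2$. So the left side is at least $2p^2-(p^2-1)=p^2+1$. For $p\ge3$ this exceeds $3p$, a contradiction. ∎
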